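\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pp}{\bigskip\noindent}
\newcommand{\vL}{\vee_{\!\scriptscriptstyle L}}
\newcommand{\vR}{\vee_{\!\scriptscriptstyle R}}
\newcommand{\wL}{\wedge_{\!\scriptscriptstyle L}}
\newcommand{\wR}{\wedge_{\!\scriptscriptstyle R}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{\bf Gcd-monoids and their groups, convexity, torsion, and the 3-Ore condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A gcd-monoid satisfies the 3-Ore condition if, on each side, any three elements that pairwise have a common multiple have a common multiple. We prove, with no finiteness or chain condition, that such a monoid embeds in its enveloping group, that the groups of its parabolic submonoids embed and intersect as expected, that the enveloping group is torsion free, and that the classifying space of the monoid is aspherical. This extends the main theorem of Godelle and Paris on preGarside monoids of FC type, as well as Dehornoy's embedding theorem for Noetherian 3-Ore monoids. The main tool is a Helly theorem for convex subsets of the group. Finally, we construct a finitely generated preGarside monoid that satisfies the 3-Ore condition and whose group has an unsolvable word problem.
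\end{abstract}

\noindent
{\bf AMS Subject Classification.} Primary: 20F36. Secondary: 20M05, 20F10.

\section{Introduction}

A \emph{gcd-monoid} is a cancellative monoid $M$, with no invertible element other than $1$, in which any two elements have a greatest common left divisor and a greatest common right divisor. We denote its enveloping group by $G(M)$. Artin-Tits monoids and the Garside monoids of \cite{DePa} are gcd-monoids. In a Garside monoid any two elements have a common multiple, so $G(M)$ is a group of fractions, and it is torsion free \cite{Deh1}. Without common multiples the situation is very different: $M$ need not embed in $G(M)$ \cite{DeWe}, and every group is a free factor of some $G(M)$ \cite{Weh}.

\pp
Godelle and Paris \cite{GoPa} studied the atomic gcd-monoids under the name of \emph{preGarside monoids}. Extending a notion of Charney and Davis \cite{ChDa}, they say that such a monoid is of \emph{FC type} if it can be built from Garside monoids by finitely many amalgamations along parabolic submonoids. Their main result \cite[Theorem 4.10]{GoPa} is that monoids of FC type have Properties (P1)--(P4) below. They also solve the word problem in $G(M)$ when $M$ is finitely generated of FC type \cite[Corollary 4.16]{GoPa}.

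\pp
The next step is due to Dehornoy \cite{Deh3}. He introduced the \emph{3-Ore condition}: three elements that pairwise have a common right multiple have a common right multiple, and the same holds for left multiples. He showed that a rewriting system, called reduction of multifractions, is convergent in every \emph{Noetherian} gcd-monoid satisfying this condition. This gives (P1) for these monoids and, under additional finiteness assumptions, a solution to the word problem. To our knowledge, torsion had been excluded only in special cases, even for Noetherian monoids.

\pp
In this paper we show that the 3-Ore condition alone implies the whole theorem of Godelle and Paris, together with two further properties.

\hd{Theorem 4.4.}
{\it Let $M$ be a gcd-monoid that satisfies the 3-Ore condition.
\begin{itemize}
\item[(P1)] $M$ embeds in $G(M)$.
\item[(P2)] For every parabolic submonoid $N$, the morphism $G(N)\to G(M)$ is injective, and $G(N)\cap M=N$.
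\item[(P3)] For all parabolic submonoids $N,N'$, the submonoid $N\cap N'$ is parabolic, and $G(N)\cap G(N')=G(N\cap N')$.
\item[(P4)] $G(M)$ has no nontrivial element of finite order.
\item[(P5)] The classifying space $BM$ of the monoid $M$ is a $K(G(M),1)$.
\item[(P6)] Finitely many left cosets of parabolic subgroups that pairwise intersect have a common element.
\end{itemize}}

\pp
The monoid is not assumed to be atomic, Noetherian, or finitely generated. When it is a finitely generated preGarside monoid, $G(M)$ has a finite classifying space (Corollary 4.5). The 3-Ore condition on one side only does not imply (P4) (see the remark after Corollary 4.5).

\pp
Monoids of FC type satisfy the 3-Ore condition (Proposition 2.2). Our second result shows that the new class of groups is strictly larger, and that the algorithmic results of \cite{GoPa} and \cite{Deh3} do not extend to all of it.

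\hd{Theorem 4.7.}
{\it There is a finitely generated preGarside monoid $M$ that satisfies the 3-Ore condition and such that $G(M)$ has a finite $2$-dimensional classifying space and an unsolvable word problem. In particular, $G(M)$ does not embed in the group of any finitely generated preGarside monoid of FC type.}

\pp
Two other lines of work are related to ours. The first is metric. Huang and Osajda \cite{HuOs} proved that Garside groups of finite type and Artin-Tits groups of FC type act geometrically on Helly graphs. Haettel \cite{Hae} obtained Helly graphs and injective metrics from lattices and from suitable graded semilattices (see also \cite{HaHu}). The idea of looking for a Helly property comes from these papers. Their constructions use a Garside element, a grading, or a finite set of simple elements, and none of these is available here. The second line concerns arbitrary Artin-Tits monoids. For them (P1)--(P3) follow from \cite{Par,VdL}, and a proof of the $K(\pi,1)$ conjecture, which implies (P4), has been announced in \cite{Ope}. An Artin-Tits monoid satisfies the 3-Ore condition only if it is of FC type \cite{Deh3}, so we neither use nor recover these results.

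\pp
Section 2 contains the definitions and two families of examples. In Section 3 we prove that Dehornoy's reduction is confluent even when it does not terminate, we deduce (P1)--(P3), and we introduce convex subsets of $G(M)$. Section 4 contains the Helly theorem and the proofs of the two theorems above.

\section{Gcd-monoids and the 3-Ore condition}

\subsection{Definitions and basic properties}

We use the notation of \cite{GoPa}. Let $M$ be a gcd-monoid. If $c=ab$, we write $a\preceq_L c$ and $b\preceq_R c$, and we call $c$ a \emph{right multiple} of $a$ and a \emph{left multiple} of $b$. Greatest lower bounds for these two partial orders are denoted by $\wL,\wR$, and least upper bounds by $\vL,\vR$. The following facts, and their mirror images, can be found in \cite[Section 2]{Deh3}. If $a$ and $b$ have a common right multiple, then $a\vL b$ exists, and we write $a\vL b=a\,(a\bs b)$. A common multiple $ad=bc$ is equal to $a\vL b$ if and only if $c\wR d=1$. Finally,
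\begin{equation}\label{grid}
a\bs(b_1b_2)=(a\bs b_1)\,\big((b_1\bs a)\bs b_2\big)\,,\qquad (a_1a_2)\bs b=a_2\bs(a_1\bs b)\,,
\end{equation}
where, in each formula, one side is defined if and only if the other is.

\hd{Definition.}
A \emph{norm} on a monoid is a map $\nu$ to $\mathbb N$ such that $\nu(ab)\ge\nu(a)+\nu(b)$ for all $a,b$, and $\nu(a)>0$ for $a\ne1$. A monoid with a norm is \emph{atomic}. A \emph{preGarside monoid} is a cancellative atomic monoid in which, on each side, two elements with a common multiple have a least one. By \cite[Lemma 2.1]{GoPa}, this is the same as an atomic gcd-monoid. Such a monoid is generated by its atoms. We denote by $\Gamma_L$ (resp. $\Gamma_R$) the graph on the set of atoms in which two distinct atoms are adjacent if they have a common right (resp. left) multiple.

\hd{Definition.}
A submonoid $N$ of a gcd-monoid $M$ is \emph{parabolic} if $ab\in N$ implies $a,b\in N$, and if, for $a,b\in N$, it contains $a\vL b$ and $a\vR b$ whenever they exist. The subgroup of $G(M)$ generated by the image of such an $N$ is a \emph{parabolic subgroup}.

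\hd{Definition.}
A subset $X$ of $M$ satisfies the \emph{right 3-Ore condition} if any three elements of $X$ that pairwise have a common right multiple in $M$ have a common right multiple in $M$. The left condition is defined symmetrically. We say that $M$ satisfies the \emph{3-Ore condition} if $X=M$ satisfies both.

\subsection{Two families of examples}

The next two statements adapt Dehornoy's treatment of Artin-Tits monoids in \cite{Deh3}.

\hd{Lemma 2.1.}
{\it Let $X$ be a generating set of a gcd-monoid $M$ that contains $1$ and is closed under the partial operation $\bs$. If $X$ satisfies the right 3-Ore condition, then so does $M$.}

\hd{Proof.}
Let $\ell$ be the word length over $X$. We have $\ell(a\bs b)\le\ell(b)$: for $a\in X$ this follows from the first formula of (\ref{grid}) by induction on $\ell(b)$, and the second formula gives the general case. Let $a,b,c$ pairwise have a common right multiple. We argue by induction on $\ell(a)+\ell(b)+\ell(c)$. If all three lie in $X$, we are done. Otherwise, say $a=a_1a_2$ with $\ell(a_1),\ell(a_2)<\ell(a)$. By induction $a_1,b,c$ have a common right multiple. Hence $a_2$, $a_1\bs b$, $a_1\bs c$ pairwise have one, and, by induction again, they have a common right multiple $z$. Then $a_1z$ is a right multiple of $a$, $b$ and $c$.
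\qed

\hd{Proposition 2.2.}
{\it Every preGarside monoid of FC type satisfies the 3-Ore condition.}

\hd{Proof.}
Garside monoids are lattices for both orders \cite[Proposition 2.2]{GoPa}, so they satisfy the condition. Let $M=M_1*_NM_2$, where $M_1,M_2$ are preGarside monoids satisfying it and $N$ is parabolic in both. By \cite[Propositions 3.1, 3.11, 3.12]{GoPa}, $M$ is a preGarside monoid in which $M_1$ and $M_2$ are parabolic, and $M_1\cap M_2=N$. Consider the monoid $\{1,e_1,e_2\}$ with $e_ie_j=e_i$. As $N$ is closed under factors, there is a morphism from $M$ to this monoid that sends $N$ to $1$ and $M_i\setminus N$ to $e_i$. Hence an element of $M_1\setminus N$ and an element of $M_2\setminus N$ have no common right multiple. So, elements of $X=M_1\cup M_2$ that pairwise have common right multiples lie in the same $M_i$, and so do their least common multiples. Therefore Lemma 2.1 applies to $X$. The left condition is proved symmetrically.
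\qed

\hd{Proposition 2.3.}
{\it A preGarside monoid whose graphs $\Gamma_L$ and $\Gamma_R$ contain no triangle satisfies the 3-Ore condition.}

\hd{Proof.}
Let $a,b,c$ pairwise have a common right multiple. We argue by induction on $\nu(a\vL b)+\nu(a\vL c)+\nu(b\vL c)$. We may assume that $a,b,c\neq1$. Choose an atom left-dividing each of them. These atoms are pairwise equal or adjacent in $\Gamma_L$, so two of them are equal, say $a=xa'$ and $b=xb'$ with $x$ an atom. Set $c'=x\bs c$. Then $a\vL b=x(a'\vL b')$, $a\vL c=x(a'\vL c')$ and $b\vL c=x(b'\vL c')$. By induction $a',b',c'$ have a common right multiple $z$, and $xz$ is a right multiple of $a,b,c$. The other side is symmetric.
\qed

\section{Reduction and convexity}

In this section $M$ is a gcd-monoid that satisfies the 3-Ore condition, and $G=G(M)$.

\subsection{Reduction without a chain condition}

Multifractions and their reductions are due to Dehornoy \cite{Deh3}, and Lemma 3.1 is a variant of his local confluence computations. He passes from local to global confluence using termination, which comes from Noetherianity. We use instead an induction on the level, in the spirit of van Oostrom's decreasing diagrams \cite{Oos}.

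\hd{Definition.}
A \emph{multifraction} is a sequence $a=(a_1,a_2,\dots)$ of elements of $M$, almost all equal to $1$. Its \emph{value} is the product $a_1a_2^{-1}a_3a_4^{-1}\cdots$ computed in $G$. Let $i\ge1$ and $x,x'\in M$. We say that $b$ is obtained from $a$ by a \emph{move of level $i$} with parameters $(x,x')$ if $b_k=a_k$ for $|k-i|>1$ and
\[
\begin{array}{llll}
b_{i-1}=a_{i-1}x'\,,& xb_i=a_ix'\,,& xb_{i+1}=a_{i+1}&\text{if $i$ is even},\\[2pt]
b_{i-1}=x'a_{i-1}\,,& b_ix=x'a_i\,,& b_{i+1}x=a_{i+1}&\text{if $i$ is odd}.
\end{array}
\]
For $i=1$ the first equation is replaced by $x'=1$. The move is a \emph{reduction}, written $a\to_ib$, if moreover $xb_i=x\vL a_i$ ($i$ even) or $b_ix=x\vR a_i$ ($i$ odd). A \emph{reduct} of $a$ is the result of a finite sequence of reductions starting from $a$.

\pp
Moves preserve the value, and every move with $x'=1$ is a reduction. A reduction of $a$ of level $i$ is determined by $x$, and it is trivial when $x=1$. In particular, it is trivial when $a_{i+1}=1$. An \emph{$i$-reduct} is a reduct obtained using levels at most $i$. We denote by $\approx_i$ the equivalence relation generated by the reductions of level at most $i$, so that $\approx_0$ is equality.

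\hd{Lemma 3.1.}
{\it \begin{itemize}
\item[(1)] If $b$ is obtained from $a$ by a move of level $i$, then $a\approx_ib$.
\item[(2)] If $a\to_ib$ and $a\to_ic$, then there is $d$ such that $b\to_id$ and $c\to_id$.
\item[(3)] If $j<i$, $a\to_jb$ and $a\to_ic$, then there is $d$ such that $b\to_id$ and $d\approx_{i-1}c$.
\end{itemize}}

\hd{Proof.}
Suppose first that $i=1$. Then every move is a reduction, and (3) is void. Part (2) holds because, if $x$ and $y$ right-divide $a_1$ and $a_2$, then so does $x\vR y$. The case of an odd $i\ge3$ is the mirror image of the case of an even $i$. So, we assume that $i$ is even.

\pp
{\it Proof of (1).}
Let $(x,x')$ be the parameters. Write $x\vL a_i=xc_i=a_ix''$, and let $a\to_ic$ be the corresponding reduction. There is $z\in M$ such that $b_i=c_iz$ and $x'=x''z$, hence $b_{i-1}=c_{i-1}z$. Thus $b\to_{i-1}c$ with parameters $(z,1)$.

\pp
{\it Proof of (2).}
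Let $(x,x')$ and $(y,y')$ be the parameters of the two reductions. Both $x$ and $y$ left-divide $a_{i+1}$, so $z=x\vL y$ exists and left-divides $a_{i+1}$. By the 3-Ore condition applied to $x,y,a_i$, the element $z\vL a_i$ exists. Let $a\to_id$ be the reduction with parameters $(z,z')$, and write $z=xu$. Then
\[
xud_i=z\vL a_i=xu\vL(x\vL a_i)=x(u\vL b_i)\,.
\]
So $ud_i=u\vL b_i=b_iu'$ for some $u'$. From $a_iz'=xb_iu'=a_ix'u'$ we get $z'=x'u'$. Hence $b\to_id$ with parameters $(u,u')$. Similarly, $c\to_id$.

\pp
{\it Proof of (3).}
If $j<i-2$, the two reductions involve different entries. If $j=i-2$, the only entry they share is $a_{i-1}$; one removes a left divisor from it, and the other multiplies it on the right. In both cases they commute. Assume that $j=i-1$, and let $(x,x')$ and $(y,y')$ be the parameters of $a\to_jb$ and $a\to_ic$. We have $yc_i=a_iy'=b_ixy'$. Hence $y\vL b_i$ exists. Write $y\vL b_i=yd_i=b_iy''$, and let $b\to_id$ be the corresponding reduction. There is $z\in M$ such that $c_i=d_iz$ and $xy'=y''z$. Then
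\[
d_jz=b_jy''z=b_jxy'=x'a_jy'=x'c_j\,.
\]
Moreover, $d_{i+1}=c_{i+1}$, and either $j\ge2$ and $d_{j-1}=x'c_{j-1}$, or $j=1$ and $x'=1$. So, $d$ is obtained from $c$ by a move of level $j$ with parameters $(z,x')$, and we conclude by (1).
\qed

\hd{Proposition 3.2.}
{\it Finitely many multifractions with the same value have a common reduct.}

\hd{Proof.}
It suffices to treat two multifractions. We first prove by induction on $i$ that, if $a\approx_ib$, then $a$ and $b$ have a common $i$-reduct. This is clear for $i=0$. Let $i\ge1$. For two $\approx_{i-1}$-classes $A$ and $B$, write $A\to B$ if some $a\in A$ has a reduction of level $i$ that ends in $B$, and call such an $a$ a \emph{witness}. By Lemma 3.1\,(3), every $(i-1)$-reduct of a witness is a witness. With the induction hypothesis, this has two consequences.
\begin{itemize}
\item If $A\to B$, then every element of $A$ has an $i$-reduct in $B$.
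\item If $A\to B$ and $A\to C$, then these two arrows have a common witness. So, by Lemma 3.1\,(2), there is a class $D$ such that $B\to D$ and $C\to D$.
\end{itemize}
The second point is the one-step diamond property, which implies confluence with no termination hypothesis. Hence, if $a\approx_ib$, there are directed paths from the classes of $a$ and $b$ to a single class $D$. By the first point $a$ and $b$ have $i$-reducts in $D$, and these have a common $(i-1)$-reduct. This completes the induction.

\pp
Let $\approx$ be the union of the relations $\approx_i$. It remains to prove that two multifractions with the same value are $\approx$-equivalent. For $m\in M$, let $a\cdot m$ (resp. $a\cdot\overline m$) be obtained from $a$ by putting $m$ in an odd (resp. even) position beyond all the nontrivial entries of $a$. Replacing three consecutive entries $(1,1,m)$ by $(m,1,1)$ is a move, so, by Lemma 3.1\,(1), the class of the result does not depend on the position. Taking the position large, we see that it depends only on the class of $a$. The moves $(m,1,m')\mapsto(mm',1,1)$, starting at an odd position, and $(m,m)\mapsto(1,1)$ give
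\[
(a\cdot m)\cdot m'\approx a\cdot(mm')\,,\qquad (a\cdot m)\cdot\overline m\approx a\approx(a\cdot\overline m)\cdot m\,.
\]
So, $M$ acts by bijections on the set of $\approx$-classes, and the action factors through $G$. The class of $a$ is the image of the class of $(1,1,\dots)$ under the value of $a$, so it depends only on this value.
\qed

\hd{Corollary 3.3.}
{\it $M$ satisfies (P1), (P2) and (P3).}

\hd{Proof.}
For $m\in M$, the multifraction $(m,1,1,\dots)$ is its own only reduct. This gives (P1). Let $N$ be a parabolic submonoid. If the entries of $a$ lie in $N$, then so do the parameters and the resulting entries of any reduction of $a$, and this reduction preserves the value computed in $G(N)$. If moreover the value of $a$ in $G$ is $m\in M$, then $(m,1,1,\dots)$ is a reduct of $a$. Hence $m\in N$, and the value of $a$ in $G(N)$ is $m$. This proves that $G(N)\to G$ is injective (take $m=1$) and that $G(N)\cap M=N$. Finally, $N\cap N'$ is parabolic by definition. An element of $G(N)\cap G(N')$ is the value of a multifraction over $N$ and of a multifraction over $N'$, and a common reduct has its entries in $N\cap N'$.
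\qed

\hd{Remark.}
Assume that $M$ has a norm $\nu$. A nontrivial reduction of level $i$ decreases $\nu(a_{i+1})$ and does not change the later entries, so reduction terminates. We recover the fact \cite{Deh3} that each $g\in G$ is the value of a unique irreducible multifraction $\mathrm{red}(g)$. By the above proof, $g\in G(N)$ if and only if the entries of $\mathrm{red}(g)$ lie in $N$. So, in this case, (P3) holds for infinite families as well.

\subsection{Convex subsets}

We now regard $M$ as a submonoid of $G$, and we set $g\le h$ if $g^{-1}h\in M$. This is a left-invariant partial order on $G$. The submonoid $M^{-1}$ is also a gcd-monoid satisfying the 3-Ore condition, its enveloping group is $G$, and it defines the opposite order. So, each statement below has a \emph{dual}, obtained by exchanging $M$ and $M^{-1}$.

\hd{Lemma 3.4.}
{\it If $g,h\in G$ have an upper bound, then they have a least upper bound $g\vee h$. It is equal to $ga$, where $g^{-1}h=ab^{-1}$ with $a,b\in M$ and $a\wR b=1$. Dually, if $g,h$ have a lower bound, then they have a greatest lower bound $g\wedge h$.}

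\hd{Proof.}
An upper bound $ga'=hb'$ gives $g^{-1}h=a'b'^{-1}$, and cancelling $a'\wR b'$ gives a pair $(a,b)$ as in the statement. Fix such a pair. The multifraction $(a,b,1,\dots)$ is its own only reduct. So, for any upper bound $ga'=hb'$, it is a reduct of $(a',b',1,\dots)$. Only level $1$ can be used nontrivially, hence $a\preceq_La'$.
\qed

\pp
A \emph{zigzag} from $g$ to $h$ is a sequence $g=v_0\le v_1\ge v_2\le v_3\ge\cdots$ in $G$ that is eventually equal to $h$. The formula $v_k=g\,a_1a_2^{-1}\cdots a_k^{\pm1}$ identifies these zigzags with the multifractions of value $g^{-1}h$. In this language, a reduction of level $i$ replaces $v_i$ by an element $w$ lying between $v_i$ and $v_{i+1}$, replaces $v_{i-1}$ by $v_{i-1}\vee w$ if $i$ is even and by $v_{i-1}\wedge w$ if $i$ is odd, and changes no other term. The term $v_0$ never changes. By Proposition 3.2, two zigzags from $g$ to $h$ have a common reduct.

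\hd{Definition.}
A subset $C$ of $G$ is \emph{convex} if
\begin{itemize}
\item[(a)] any two elements of $C$ are joined by a finite sequence in $C$ whose consecutive terms are comparable (equivalently, by a zigzag in $C$);
\item[(b)] $g\le k\le h$ and $g,h\in C$ imply $k\in C$;
\item[(c)] for $g,h\in C$, the elements $g\vee h$ and $g\wedge h$ lie in $C$ whenever they exist.
\end{itemize}
A \emph{ball} is a set of the form $gMM^{-1}M\cdots$ or $gM^{-1}MM^{-1}\cdots$, with $g\in G$ and $n\ge0$ factors $M^{\pm1}$.

\hd{Proposition 3.5.}
{\it The following sets are convex:
\begin{itemize}
\item[(1)] the intersection of two convex sets;
\item[(2)] the left cosets of parabolic subgroups;
\item[(3)] the balls.
\end{itemize}}

\hd{Proof.}
{\it Proof of (1).}
Only (a) needs a proof. By (b) and (c), the reducts of a zigzag contained in a convex set remain in this set. For $g,h\in C\cap C'$, take a zigzag from $g$ to $h$ in $C$ and another one in $C'$. A common reduct lies in $C\cap C'$.

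\pp
{\it Proof of (2).}
It suffices to treat $G(N)$, for $N$ parabolic. Condition (a) is clear. Condition (b) holds because $G(N)\cap M=N$ and $N$ is closed under factors. Let $g,h\in G(N)$ have an upper bound. The multifraction $(a,b,1,\dots)$ of Lemma 3.4 is a reduct of a multifraction over $N$. Hence $a\in N$, and $g\vee h=ga\in G(N)$. The case of $g\wedge h$ is dual.

\pp
{\it Proof of (3).}
By duality we may assume that $B=gMM^{-1}\cdots$, with $n\ge1$ factors. Then $B$ is the set of terms $v_n$ of the zigzags starting at $g$. It also contains their terms $v_0,\dots,v_{n-1}$, which gives (a). Assume that $n$ is even; for odd $n$, reverse the inequalities in what follows. Then $B$ contains every element lying below one of its elements, which gives (b) and the closure under $\wedge$. Let $h,h'\in B$ be such that $u=h\vee h'$ exists. Take two zigzags starting at $g$, with $v_n=h$ and $v_n=h'$ respectively, and with $v_k=u$ for all $k>n$. Let $(w_k)$ be a common reduct. All the nontrivial reductions involved have level at most $n$. The term of index $n$ is changed only at level $n$, and then it increases. So $h,h'\le w_n\le u$, and therefore $u=w_n\in B$.
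\qed

\section{Groups of monoids satisfying the 3-Ore condition}

We keep the hypotheses and the notation of Section 3 until the end of Subsection 4.2.

\subsection{The Helly property}

\noindent
{\bf Lemma 4.1.}
{\it Let $A,C$ be convex sets such that $A\cap C\ne\emptyset$ and $CM$ is convex. Then every element of $A\cap CM$ lies above an element of $A\cap C$.}

\hd{Proof.}
The set $A\cap CM$ is convex and contains $A\cap C$. By (a), it suffices to prove that, if $u,v\in A\cap CM$ are comparable and $u$ lies above some $a\in A\cap C$, then $v$ also lies above an element of $A\cap C$. This is clear if $u\le v$. Suppose that $v\le u$, and choose $c\in C$ with $c\le v$. The element $b=a\vee c$ exists and lies in $C$. It lies in $A$ because $a\le b\le u$. The element $b\wedge v$ exists, since $c\le b,v$, and lies in $A$. It lies in $C$ because $c\le b\wedge v\le b$.
\qed

\hd{Theorem 4.2.}
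{\it Finitely many nonempty convex subsets of $G$ that pairwise intersect have a common element.}

\hd{Proof.}
Call a convex set $C$ \emph{good} if all the sets $CM^{\pm1}\cdots M^{\pm1}$ are convex. Balls are good by Proposition 3.5. Let $A,B,C$ be pairwise intersecting convex sets, with $C$ good. We claim that $A\cap B\cap C\neq\emptyset$. The sets $C\subset CM\subset CMM^{-1}\subset\cdots$ cover $G$, so one of them meets $A\cap B$. By descending induction and duality, it suffices to show that, if $C'$ is a term of this sequence and $z\in A\cap B\cap C'M$, then $A\cap B$ meets $C'$. Lemma 4.1 gives $a\in A\cap C'$ and $b\in B\cap C'$ below $z$. Then $a\vee b$ lies in $C'$. It lies between $a$ and $z$, and between $b$ and $z$, hence in $A\cap B$. The claim follows.

\pp
Next, let $C$ be any convex set. The set $CM$ clearly satisfies (a) and (b), and is closed under $\vee$. Let $u,v\in CM$ have a lower bound. The sets $C$, $uM^{-1}$, $vM^{-1}$ pairwise intersect, and the last two are balls. By the claim, some $c\in C$ lies below $u$ and $v$, so $u\wedge v\in CM$. Thus $CM$ is convex, and dually so is $CM^{-1}$. Hence every convex set is good, and the theorem holds for three sets. For sets $C_1,\dots,C_n$ with $n>3$, apply induction to the convex sets $C_i\cap C_n$, $i<n$, which pairwise intersect by the case of three sets.
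\qed

\subsection{Algebraic and topological properties}

Set $U=MM^{-1}$ and $V=M^{-1}M$. Both sets contain $1$ and are closed under inversion, and the powers of each cover $G$. We will conjugate a finite subgroup into smaller and smaller powers of $U$ and $V$. The usual circumcenter argument involves infinitely many balls, whereas Theorem 4.2 applies to finite families only. We get around this by constructing three approximate centers and taking a median.

\hd{Lemma 4.3.}
{\it Let $F$ be a finite subgroup of $G$, and let $k\ge1$. If $F\subset V^{k+1}$, then $z^{-1}Fz\subset U^k$ for some $z\in G$. Dually, the same holds with $U$ and $V$ exchanged.}

\hd{Proof.}
Set $D=U^k$ and $E=M^{-1}D$. These are balls, and
\[
D^{-1}=D=DM^{-1}\,,\qquad M^{-1}\subset E\,,\qquad EM=V^{k+1}\,,\qquad ME=U^{k+1}\subset DD\,.
\]
We construct successively $w_1,w_2,w_3\in M^{-1}$ such that
\begin{equation}\label{centers}
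w_j\in fE\quad\text{and}\quad w_j\in fw_iD\qquad\text{for all $f\in F$ and all $i<j$.}
\end{equation}
(For $j=1$ only the first condition is present.) By Theorem 4.2, in order to find $w_j$ it suffices to check that the balls $M^{-1}$, $fE$ and $fw_iD$, for $f\in F$ and $i<j$, pairwise intersect. Let $f,f'\in F$ and $i,l<j$. Note that $fw_i\in f'E$, by (\ref{centers}) for $w_i$.
\begin{itemize}
\item $fE$ meets $M^{-1}$, because $f^{-1}\in EM$.
\item $fE$ meets $f'E$, because $f^{-1}f'E$ meets $M^{-1}$, which is contained in $E$.
\item $fw_iD$ meets $M^{-1}$, because $fw_i\in E=M^{-1}D$.
\item $fw_iD$ meets $f'E$, because both contain $fw_i$.
\item $fw_iD$ meets $f'w_lD$, because $w_i^{-1}(f^{-1}f'w_l)\in ME\subset DD$.
\end{itemize}
So, $w_1,w_2,w_3$ exist. Since $D=D^{-1}$, we have $w_j\in fw_iD$ for all $f\in F$ and all $i\ne j$.

\pp
The $w_i$ lie below $1$, so we can set $u_1=w_2\vee w_3$, $u_2=w_1\vee w_3$ and $u_3=w_1\vee w_2$. The balls $u_iM^{-1}$ pairwise intersect, hence there is an element $z\le u_1,u_2,u_3$. For all $f\in F$ and all $i$, the convex set $fw_iD$ contains the two elements $w_j$ with $j\ne i$. Therefore it contains $u_i$, and it contains $z$ because $D=DM^{-1}$. Equivalently, $w_i\in fzD$ for all $f\in F$ and all $i$. By the same argument $fzD$ contains $u_1$, hence $z$. This means that $z^{-1}Fz\subset D$.
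\qed

\pp
Recall that $BM$ is the realization of the nerve of $M$, whose $n$-simplices are the $n$-tuples of elements of $M$. As usual, we identify a poset with the realization of its nerve.

\hd{Theorem 4.4.}
{\it Every gcd-monoid that satisfies the 3-Ore condition has Properties (P1)--(P6) of the introduction.}

\hd{Proof.}
Properties (P1)--(P3) are Corollary 3.3, and (P6) follows from Proposition 3.5\,(2) and Theorem 4.2.

\pp
{\it Proof of (P4).}
Let $F$ be a finite subgroup of $G$. It is contained in some $V^n$. By Lemma 4.3 applied repeatedly, a conjugate of $F$ is contained in $U$ or in $V$. By duality we may assume that $F\subset U$. Then the balls $fM$, $f\in F$, pairwise intersect. By Theorem 4.2 the set $F$ has an upper bound, so, by Lemma 3.4, it has a least upper bound $u$. For $f\in F$ we have $fF=F$, hence $fu=u$, and $f=1$.

\pp
{\it Proof of (P5).}
The group $G$ acts freely on the nerve of the poset $(G,\le)$. The map $(g_0\le\dots\le g_n)\mapsto(g_0^{-1}g_1,\dots,g_{n-1}^{-1}g_n)$ identifies the quotient with the nerve of $M$. So, it suffices to prove that $(G,\le)$ is contractible. We use Quillen's fiber lemma \cite{Qui}: an inclusion of posets $P\subset Q$ is a homotopy equivalence if $\{p\in P\mid p\le q\}$ is contractible for all $q\in Q$, and the same is true with $\ge$. Consider the balls $B_0=\{1\}$, $B_1=M$, $B_2=MM^{-1}$, and so on. Let $n$ be even and let $q\in B_{n+1}=B_nM$. The poset $\{p\in B_n\mid p\le q\}$ is nonempty, and it contains the join of any two of its elements because $B_n$ is convex. So it is directed, hence contractible. Thus $B_n\subset B_{n+1}$ is a homotopy equivalence. The case of odd $n$ is dual. It follows that all the $B_n$ are contractible, and so is their increasing union $G$.
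\qed

\pp
Dehornoy and Lafont \cite{DeLa} constructed finite free resolutions over the monoid ring from least common multiples. The following is a topological counterpart for the group.

\hd{Corollary 4.5.}
{\it Let $M$ be a finitely generated preGarside monoid that satisfies the 3-Ore condition, and let $d$ be the largest number of vertices of a complete subgraph of $\Gamma_L$. Then $G(M)$ has a finite classifying space of dimension at most $d$.}

\hd{Proof.}
For $m\ne1$, let $I_m$ be the finite lattice of left divisors of $m$. Let $K_m$ be the simplicial complex formed by the sets of atoms in $I_m$ whose least common multiple is not $m$. By the crosscut theorem \cite[Theorem 10.8]{Bjo}, $I_m\setminus\{1,m\}$ is homotopy equivalent to $K_m$. Filter $BM$ by the norm of the product $m_1\cdots m_n$ of a simplex $(m_1,\dots,m_n)$. Stage $0$ is a point. At stage $k$, for each $m$ of norm $k$, one attaches the contractible complex $I_m$ along the subcomplex of chains that do not contain both $1$ and $m$. This subcomplex is the suspension of $I_m\setminus\{1,m\}$. So, up to homotopy, one attaches a cone on the suspension of $K_m$. If $m$ is not the least common multiple of a set of atoms, then $K_m$ is a simplex, and the homotopy type does not change. For the finitely many remaining $m$ we have $\dim K_m\le d-2$, so one attaches finitely many cells of dimension at most $d$. We conclude by (P5).
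\qed

\hd{Remark.}
Both halves of the 3-Ore condition are needed. Let $K$ be a finite flag triangulation of the projective plane. Consider the monoid generated by symbols $[\sigma,\tau]$, for nonempty simplices $\sigma\subset\tau$ of $K$, with relations $[\sigma,\sigma]=1$ and $[\rho,\sigma][\sigma,\tau]=[\rho,\tau]$. It has a norm, given by $\dim\tau-\dim\sigma$. By \cite{Weh} it is a gcd-monoid, and its group has $\pi_1(K)=\mathbb Z/2$ as a free factor. By the description of divisibility in \cite[Section 3]{DeWe}, nontrivial generators $[\sigma_i,\tau_i]$ have a common right multiple exactly when the $\sigma_i$ are all equal to some $\sigma$ and $\tau=\bigcup\tau_i$ is a simplex, and the least one is then $[\sigma,\tau]$. Since $K$ is flag, Lemma 2.1 shows that the right 3-Ore condition holds, although (P4) fails.

\subsection{Algorithmic properties}

We first record what remains true. The algorithm is that of Dehornoy \cite{Deh3}; see \cite{Mel} for recent work on deciding the existence of common multiples.

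\hd{Proposition 4.6.}
{\it Let $M$ be a finitely generated preGarside monoid that satisfies the 3-Ore condition. Assume that, on each side, one can decide whether two elements have a common multiple. Then the word problem in $G(M)$, and the membership problems for $M$ and for each parabolic subgroup, are solvable. The assumption holds if $M$ is of FC type.}

\hd{Proof.}
The monoid $M$ is finitely presented on its atoms \cite[Theorem 2.6]{GoPa}, and each element is represented by finitely many words. These words can be listed by applying the relations, so equality is decidable and divisors are computable. A least common multiple can be found by exhaustive search once it is known to exist. Hence $\mathrm{red}(g)$ is computable, and it shows whether $g=1$, whether $g\in M$, and whether $g\in G(N)$. Here an element of $M$ lies in $N$ if and only if the letters of a word representing it do.

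\pp
In a Garside monoid common multiples always exist. If the assumption holds in $M_1$ and $M_2$, then the proof of Proposition 2.2 shows that the partial operation $\bs$ of $M_1*_NM_2$, together with its domain, is computable on $X=M_1\cup M_2$. By (\ref{grid}), the question for a product of $p$ elements of $X$ and a product of $q$ elements of $X$ reduces to at most $pq$ such computations. The other side is symmetric.
\qed

\pp
The rest of the paper shows that the assumption cannot be removed.

\hd{Theorem 4.7.}
{\it There is a finitely generated preGarside monoid $M$ that satisfies the 3-Ore condition and such that $G(M)$ has a finite $2$-dimensional classifying space and an unsolvable word problem. In particular, $G(M)$ does not embed in the group of any finitely generated preGarside monoid of FC type.}

\pp
In this monoid, computing a least common multiple will amount to running a machine. We need a criterion for recognizing preGarside monoids. It is a simple instance of the method of Garside \cite{Gar} and of Dehornoy's subword reversing \cite{Deh2}, and we prove it for completeness.

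\hd{Definition.}
Let $\Gamma$ be a graph on a set $S$, and let a word $f(x,y)\in S^*$ be given for each ordered pair of adjacent vertices. The set of \emph{blocked} pairs is the smallest symmetric set of pairs of words that contains $(xu,yv)$, for $x,y\in S$ and $u,v\in S^*$, in each of the following cases:
\begin{itemize}
\item[(a)] $x$ and $y$ are distinct and not adjacent;
\item[(b)] $x=y$ and $(u,v)$ is blocked;
\item[(c)] $x$ and $y$ are adjacent and $(u,f(x,y))$ is blocked.
\end{itemize}

\hd{Lemma 4.8.}
{\it Let $M=\langle S\mid x\,f(x,y)=y\,f(y,x)\text{ for $x,y$ adjacent}\rangle^+$. Assume that $M$ is atomic, and that $(f(x,y),f(x,y'))$ is blocked whenever $y,y'$ are distinct neighbors of $x$. Then $M$ is left cancellative, a blocked pair has no common right multiple, and two elements with a common right multiple have a least one. For adjacent $x,y$ we have $x\vL y=x\,f(x,y)$.}

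\hd{Proof.}
No letter represents $1$, since no relation has an empty side. We prove the following by induction on $\nu(z)$.
\begin{itemize}
\item[($*$)] If $z=xa=yb$ with $x,y\in S$ and $a,b\in M$, then either $x=y$ and $a=b$, or $x,y$ are adjacent and $a=f(x,y)c$, $b=f(y,x)c$ for some $c\in M$.
\end{itemize}
The induction hypothesis implies that left cancellation is valid in products of norm less than $\nu(z)$. It also implies, by induction on the rules (a), (b), (c), that a blocked pair has no common right multiple of norm less than $\nu(z)$. Take a sequence of applications of the relations that leads from a word for $xa$ beginning with $x$ and continuing with a word for $a$, to a similar word for $yb$. Let $x=x_0,x_1,\dots,x_k=y$ be the successive first letters. The first letter changes exactly when a relation is applied at the beginning of the word, and the other steps do not change the element represented by the rest of the word. If $k=0$, then $x=y$ and $a=b$. Otherwise, there are $c_1,\dots,c_k\in M$ such that $a=f(x_0,x_1)c_1$, $b=f(x_k,x_{k-1})c_k$, and
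\[
f(x_i,x_{i-1})\,c_i=f(x_i,x_{i+1})\,c_{i+1}\qquad\text{for }0<i<k\,.
\]
These elements have norm less than $\nu(z)$. Hence $x_{i-1}=x_{i+1}$, and then $c_i=c_{i+1}$. We get the first alternative of ($*$) if $k$ is even, and the second one if $k$ is odd.

\pp
It remains to show that two left divisors $a,b$ of an element $z$ have a least common right multiple. We argue again by induction on $\nu(z)$. We may assume that $a=xa'$ and $b=yb'$ with $x,y\in S$. By ($*$), $x\vL y=xp=yq$ exists, and it left-divides $z$. By induction $a'\vL p=pa''$ and $b'\vL q=qb''$ exist. The common right multiples of $a$ and $b$ are those of $xpa''$ and $xpb''$, and $z$ is one of them. So, by induction, $a''\vL b''$ exists, and $a\vL b=xp(a''\vL b'')$.
\qed

\pp
A \emph{queue machine} consists of finite sets $Q,\Sigma$ and a map that associates with each $\tau\in Q\times\Sigma$ a pair $(q_\tau,v_\tau)\in Q\times\Sigma^*$. One step of the machine transforms a configuration $(q,cw)$, with $c\in\Sigma$, into $(q_\tau,wv_\tau)$, where $\tau=(q,c)$. The machine \emph{halts} if the word becomes empty. It is classical that queue machines simulate Turing machines: the tape is stored cyclically, with a marker, and is erased when the computation ends (see \cite{Koz}). So, we can fix a queue machine for which halting from a given configuration is undecidable.

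\hd{Definition.}
Let $C=\Sigma\sqcup\{\alpha,\beta\}$ and $Y_0=Q\sqcup\{e\}\sqcup\{m_\tau\mid\tau\in Q\times\Sigma\}$. Consider the disjoint alphabets
\[
X=C\sqcup\{\#,s\}\sqcup\{g_{q,c}\mid q\in Q,\ c\in C\cup\{\#\}\}\,,\qquad
Y=Y_0\sqcup\{t\}\sqcup\{o_y\mid y\in Y_0\}\,.
\]
From now on, $M$ is the monoid generated by $X\sqcup Y$ with the following relations, where $q\in Q$ and $\tau\in Q\times\Sigma$.
\[
\begin{array}{lll}
\text{(R1)}& c\,m_\tau\,q_\tau=q\,g_{q,c}&\text{for }c\in\Sigma\text{ and }\tau=(q,c),\\
\text{(R2)}& c\,e\,q=q\,g_{q,c}&\text{for }c\in\{\alpha,\beta\},\\
\text{(R3)}& c\,e\,m_\tau=m_\tau\,\alpha\,c&\text{for }c\in C,\\
\text{(R4)}& c\,e\,e=e\,c&\text{for }c\in C,\\
\text{(R5)}& \#\,o_{m_\tau}=m_\tau\,\beta\,v_\tau\,\#\,,\\
\text{(R6)}& \#\,o_e=e\,\#\,,\\
\text{(R7)}& \#\,o_q=q\,g_{q,\#}\,,\\
\text{(R8)}& g_{q,c}\,t=t\,g_{q,c}&\text{for }c\in C\cup\{\#\},\\
\text{(R9)}& s\,t=t\,s\,,\quad s\,o_y=o_y\,s&\text{for }y\in Y_0.
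\end{array}
\]
We denote by $M_0$ the monoid obtained by omitting $s$, $t$, (R8) and (R9). We denote by $O$ and $K$ the submonoids of $M_0$ generated by the letters $o_y$ and by the letters $g_{q,c}$, respectively.

\hd{Lemma 4.9.}
{\it $M$ and $M_0$ are preGarside monoids whose graphs $\Gamma_L,\Gamma_R$ are bipartite. In particular, they satisfy the 3-Ore condition. The submonoids $O$ and $K$ are parabolic in $M_0$, and $O\cap K=\{1\}$.}

\hd{Proof.}
We treat $M$; the same verification applies to $M_0$. Let the letters act on the right on the positive integers as follows. The letters $s,t$ act trivially. The letters of $C$ and the letters $g_{q,\alpha},g_{q,\beta}$ act by $n\mapsto2n$. Moreover,
\[
n\cdot m_\tau=(n+1)^2\,,\qquad n\cdot g_{q,c}=(2n-1)^2+1\ \text{ for }c\in\Sigma\,,\qquad n\cdot o_{m_\tau}=2^{|v_\tau|+1}n^2+1\,,
\]
and all the other letters act by $n\mapsto n+1$. The two sides of each relation act in the same way. Every letter other than $s,t$ strictly increases every positive integer, and the relations preserve the number of letters $s,t$. So, the lengths of the words representing a given element are bounded, and the maximal length is a norm.

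\pp
The two sides of a relation begin with one letter of $X$ and one letter of $Y$, and no pair of first letters occurs twice. The same is true of last letters. So, the presentation and its mirror image have the form required in Lemma 4.8, with bipartite graphs. The next table lists, for each letter, what remains of the sides that begin (resp. end) with this letter once it is deleted. In each row the letter is fixed and the other indices vary.
\[
\begin{array}{l|l|l}
\text{letter}&\text{deleted as first letter}&\text{deleted as last letter}\\ \hline
c\in\Sigma& m_{(q,c)}q_{(q,c)},\ \ em_\tau,\ \ ee& m_\tau\alpha,\ \ e\\
\alpha,\ \beta& eq,\ \ em_\tau,\ \ ee& m_\tau\alpha,\ \ e\\
\#& o_y& m_\tau\beta v_\tau,\ \ e\\
g_{q,c}& t& q,\ \ t\\
s& o_y,\ \ t& o_y,\ \ t\\ \hline
q& g_{q,c}& cm_{(p,c)}\text{ with }q_{(p,c)}=q,\ \ \alpha e,\ \ \beta e\\
e& c,\ \ \#& ce\\
m_\tau& \alpha c,\ \ \beta v_\tau\#& ce\\
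o_y& s& \#,\ \ s\\
t& g_{q,c},\ \ s& g_{q,c},\ \ s
\end{array}
\]
Take two words in a cell of the middle column and delete their longest common prefix. They then begin with distinct letters that lie both in $X$ or both in $Y$. So, the pair is blocked. The same holds with suffixes in the last column (recall that $\beta$ does not occur in $v_\tau$), except for pairs of the form $(m_\tau w,e)$ with $w\in C^*$. For those, the mirror image of rule (c) and the relation $e\cdot c=ce\cdot e$ show that $(m_\tau wc,e)$ is blocked if $(m_\tau w,e)$ is, and $(m_\tau,e)$ is blocked by rule (a). By Lemma 4.8 and its mirror image, $M$ is a preGarside monoid, and $\Gamma_L,\Gamma_R$ are the two bipartite graphs above. Proposition 2.3 gives the 3-Ore condition.

\pp
Each side of a relation contains letters of both $X$ and $Y$. Hence a word in $X^*$ or in $Y^*$ is the only word that represents its element. So, $O$ and $K$ are closed under factors, and $O\cap K=\{1\}$. If two words of $O$ have a common right (resp. left) multiple, then one is a prefix (resp. suffix) of the other, since otherwise the pair is blocked. The same holds in $K$. So, $O$ and $K$ are parabolic.
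\qed

\pp
Let $\varphi$ be the endomorphism of $C^*$ that sends each letter $c$ to $\alpha c$. We define a \emph{padded machine} on $Q\times C^*$. Its steps are $(q,cw)\mapsto(q',w')$, where
\[
(q',w')=\begin{cases}(q_\tau,\ \varphi(w)\,\beta\,v_\tau)&\text{if }c\in\Sigma\text{ and }\tau=(q,c),\\ (q,\ w)&\text{if }c\in\{\alpha,\beta\},\end{cases}
\]
and it halts when the word is empty. Erasing $\alpha$ and $\beta$ turns a step of the first kind into a step of the original machine, and a step of the second kind into no step at all. Steps of the second kind shorten the word, so there cannot be infinitely many in a row. Hence, on $Q\times\Sigma^*$, the padded machine halts if and only if the original one does.

\hd{Lemma 4.10.}
{\it For $(q,w)\in Q\times C^*$ the following are equivalent.
\begin{itemize}
\item[(1)] The padded machine halts from $(q,w)$.
\item[(2)] $(w\#)^{-1}q\in G(O)\,G(K)$ in $G(M_0)$.
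\item[(3)] $w\#$ and $q$ have a common right multiple in $M_0$.
\end{itemize}}

\hd{Proof.}
Let $u\in C^*$. By (R4) and (R6) we have $e\,u\#\in u\#\,O$. Using this, (R3) and (R5), an induction on the length of $u$ gives $m_\tau\varphi(u)\beta v_\tau\#\in u\#\,O$. Now consider a step $(q,cu)\mapsto(q',u')$. Set $y=m_{(q,c)}$ if $c\in\Sigma$, and $y=e$ otherwise. By (R1), (R2) and the above, there is $\omega\in O$ such that
\begin{equation}\label{step}
c\,y\,q'=q\,g_{q,c}=c\vL q\,,\qquad y\,u'\#=u\#\,\omega=y\vL(u\#)\,.
\end{equation}
The last equality holds because $u'\#\in X^*$ and $\omega\in Y^*$ have no nontrivial common right divisor.

\pp
{\it (1) implies (2).}
By (\ref{step}) we have $(cu\#)^{-1}q=\omega\,(u'\#)^{-1}q'\,g_{q,c}^{-1}$, and by (R7) we have $\#^{-1}q=o_q\,g_{q,\#}^{-1}$. We conclude by induction on the number of steps.

\pp
{\it (2) implies (3).}
The convex sets $w\#\,G(O)$, $q\,G(K)$ and $M_0$ pairwise intersect. By Theorem 4.2 they have a common element $z$. The element $z\wedge(w\#)$ exists and lies in $M_0$ and in $w\#\,G(O)$. So, $w\#=(z\wedge(w\#))\,\omega$ with $\omega\in G(O)\cap M_0=O$. As $w\#\in X^*$, we must have $\omega=1$, that is, $w\#\preceq_Lz$. In the same way, $q\preceq_Lz$.

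\pp
{\it (3) implies (1).}
We argue by induction on the norm of a common right multiple $z$. If $w$ is empty, there is nothing to prove. Let $w=cu$. By the first half of (\ref{step}), $z=cyz'$ with $q'\preceq_Lz'$. Then $yz'$ is a common right multiple of $y$ and $u\#$, so, by the second half, $u'\#\preceq_Lz'$. By induction the machine halts from $(q',u')$.
\qed

\hd{Proof of Theorem 4.7.}
By Lemma 4.9 and Corollary 4.5, $M$ is a preGarside monoid satisfying the 3-Ore condition, and $G(M)$ has a finite classifying space of dimension at most $2$. We conclude with the device of two stable letters from the Boone--Britton construction \cite{Bri}. Let $H$ be the HNN extension of $G(M_0)$ in which the stable letter $t$ centralizes $G(K)$. Then $G(M)$ is the HNN extension of $H$ in which $s$ centralizes the subgroup $L$ generated by $G(O)$ and $t$.

\pp
Let $\gamma\in G(M_0)$. By Britton's lemma, $s$ commutes with $\gamma t\gamma^{-1}$ if and only if $\gamma t\gamma^{-1}\in L$. This is the case if $\gamma\in G(O)G(K)$. Conversely, suppose that
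\[
\gamma t\gamma^{-1}=\omega_0\,t^{\varepsilon_1}\omega_1\cdots t^{\varepsilon_r}\omega_r
\]
with $\omega_i\in G(O)$, $\varepsilon_i=\pm1$, and $r$ minimal. By (P3) we have $G(O)\cap G(K)=\{1\}$, so both sides are reduced in the HNN extension $H$. Britton's lemma then gives $r=1$, $\varepsilon_1=1$ and $\omega_0^{-1}\gamma\in G(K)$. So, $\gamma\in G(O)G(K)$.

\pp
Now take $(q,w)\in Q\times\Sigma^*$ and $\gamma=(w\#)^{-1}q$. By Lemma 4.10, the commutator of $s$ and $\gamma t\gamma^{-1}$ is trivial in $G(M)$ if and only if the queue machine halts from $(q,w)$. Hence the word problem in $G(M)$ is unsolvable. The last assertion follows from \cite[Corollary 4.16]{GoPa}, or from Proposition 4.6, since solvability of the word problem passes to finitely generated subgroups.
\qed

\end{document}
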